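\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sM}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cof}{cof}

\title{A Galerkin approach to bulk fluid-structure interactions}
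\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bene\v{s}ov\'a, Kampschulte and
Schwarzacher on weak solutions for a visco-elastic bulk solid with non-convex
energy in an incompressible Navier--Stokes fluid, in any dimension $n\ge2$.
It uses one Galerkin approximation, whose modes depend on the current
deformation, and one limit passage.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Hopf \cite{Hop}, Galerkin's method has been the shortest
route to weak solutions of the Navier--Stokes equations. One solves a system
of ordinary differential equations that obeys the energy balance, and passes
to the limit once. We show that this route remains open when the fluid
surrounds a largely deforming visco-elastic solid of full dimension.

Weak solutions of that problem were first constructed by Bene\v{s}ov\'a,
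Kampschulte and Schwarzacher \cite{BKS}, using minimizing movements with two
time-scales. Their proof passes through a time-discrete and a time-delayed
problem. It needs higher-order regularizations, a discrete flow map, an
approximation theory for coupled test functions and an Aubin--Lions lemma for
time averages. Later treatments of the model keep several layers of
approximation: see \cite{BrKS,KMT} for compressible fluids, and \cite{CKS} for
slip conditions, where three limits are taken and the discrete estimates of
\cite{CS} are used. Galerkin schemes exist for the solid alone \cite{KR} and
for a coupled Eulerian model with higher-order viscosity \cite{Rou}. We know
of none for the model of \cite{BKS}.

The proof below uses none of the devices just listed. It rests on three
observations, one for each section.
\begin{enumerate}
\item[Sec.~\ref{sec:vel}] \textbf{Admissible velocities.}
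A solenoidal field in the container is an admissible velocity in every
configuration. Other motions of the solid can be continued into the fluid
locally, by an explicit formula with a fixed Bogovski\u{\i} operator.

\item[Sec.~\ref{sec:gal}] \textbf{A Galerkin method with moving modes.}
We confine the \emph{velocity}, rather than the configuration, to a
finite-dimensional space, and let this space depend on the deformation. As
for any mechanical system with a linear nonholonomic constraint, the energy
balance is exact, with no need for convexity. The modes are chosen to contain
the test functions that Minty's argument will require.

\item[Sec.~\ref{sec:lim}] \textbf{The limit passage.}
An admissible velocity is determined by its values in the solid and its
moments against solenoidal fields in the container. This gives compactness
one time at a time, whatever the shape of the fluid domain. The same two
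classes of test functions yield the pressure.
\end{enumerate}

From \cite{BKS} we take the weak formulation, the global velocity with its
Korn inequality, the localized Minty argument and the idea of defining the
pressure by a Bogovski\u{\i} operator on the container. We use none of its
results. Global densities and velocities are standard for rigid bodies
\cite{DE}, as is solving the Galerkin system by Schauder's theorem \cite{GH}.
Bases adapted to a moving geometry appear for plates and shells in
\cite{CDEG,LR}, where the geometry is first prescribed and then recovered by
a fixed point argument. Deducing strong convergence of Galerkin solutions
from weak convergence at fixed times is an old idea, see \cite{LM}.

\subsection{Setup}

Let $Q,\Omega\subset\R^n$ be bounded Lipschitz domains, the reference solid
and the container. Let $q>n\ge2$ and $X:=W^{2,q}(Q;\R^n)$, which embeds
compactly into $C^1(\overline Q;\R^n)$. The boundary $\partial Q$ consists of
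the wetted part $M$ and a part $P$ that is clamped to the wall by a map
$\gamma:P\to\partial\Omega$. The admissible deformations are
\[
\cE:=\Big\{\eta\in X:\ \eta(Q)\subset\Omega,\ \eta|_P=\gamma,\
|\eta(Q)|=\int_Q\det\nabla\eta\,dx\Big\}.
\]
The fluid fills $\Omega_\eta:=\Omega\setminus\eta(Q)$, and we write
$\Omega(t):=\Omega_{\eta(t)}$. Given constants $\rho_s,\rho_f,\nu>0$, an
energy $E$ and a dissipation $R$, the equations are
\begin{align*}
\rho_s\partial_t^2\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)&=\rho_sf\circ\eta
 &&\text{in }Q,\\
\rho_f(\partial_tv+v\cdot\nabla v)-2\nu\Delta v+\nabla p=\rho_ff,\qquad
\diver v&=0&&\text{in }\Omega(t).
\end{align*}
Velocities and tractions agree on the interface, $v=0$ on $\partial\Omega$,
and $(\eta,\partial_t\eta,v)$ starts from $(\eta_0,\eta_*,v_0)$. The viscosity
is normalized to match the weak formulation in \cite{BKS}, in which
$\eps v:=\nabla v+\nabla v^T$.

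The deformations of finite energy without self-contact form the set
\[
\cO:=\{\eta\in\cE:\ E(\eta)<\infty,\ \eta\text{ is injective on }\overline Q\}.
\]
We merge both materials into one density and one velocity:
\[
(\rho_\eta,u):=(\rho_f,v)\ \text{ in }\Omega_\eta,\qquad
(\rho_\eta,u):=\Big(\frac{\rho_s}{\det\nabla\eta},\partial_t\eta\Big)
\circ\eta^{-1}\ \text{ in }\eta(Q).
\]
The initial velocity $u_0\in L^2(\Omega;\R^n)$ is formed from $v_0$ and
$\eta_*$ in the same way.

\subsection{Main result}

For a vector field $W$ we set
\begin{align}
\cA(\eta,u;W)&:=\ip{DE(\eta)+D_2R(\eta,u\circ\eta)}{W\circ\eta}
 +\nu\ip{\eps u}{\eps W}_{\Omega_\eta}-\ip{\rho_\eta f}{W}_\Omega,\notag\\
L(W)&:=\int_0^T\cA(\eta,u;W)
 -\ip{\rho_\eta u}{\partial_tW+u\cdot\nabla W}_\Omega\,dt
 -\ip{\rho_{\eta_0}u_0}{W(0)}_\Omega.\label{eq:L}
\end{align}

\begin{definition}[Weak solution]\label{def:weak}
A triple $(\eta,u,p)$ is a weak solution on $[0,T)$ if the following holds,
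the bounds being understood on compact subintervals.
\begin{enumerate}
\item $\eta(t)\in\cE$ has bounded energy, $\eta\in L^\infty(X)\cap H^1(H^1(Q))$,
$\eta(0)=\eta_0$, and $\partial_t\eta$ is weakly continuous in $L^2(Q)$.
\item $u\in L^\infty(L^2(\Omega))\cap L^2(H^1_0(\Omega))$, with
$u\circ\eta=\partial_t\eta$ in $Q$ and $\diver u=0$ in $\Omega(t)$.
\item $p$ is a distribution on $[0,T)\times\Omega$ that vanishes in
$\cS:=\{(t,y):y\in\eta(t,Q)\}$.
\item $L(\xi)=\ip p{\diver\xi}$ for all
$\xi\in C_c^\infty([0,T)\times\Omega;\R^n)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Existence of weak solutions]\label{thm:main}
Let $E$ and $R$ satisfy Assumptions \ref{ass:E} and \ref{ass:R} below. Let
$\eta_0\in\cO$, $\eta_*\in L^2(Q;\R^n)$ and $v_0\in L^2(\Omega_{\eta_0};\R^n)$.
Let $f:[0,\infty)\times\Omega\to\R^n$ be continuous, and bounded on bounded
time intervals. Then there are $T\in(0,\infty]$ and a weak solution on
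$[0,T)$, with $\eta$ continuous into $C^1(\overline Q)$ and $\eta(t)\in\cO$
for $t<T$. If $T<\infty$, then the limit $\eta(T)\in\cE$ exists and is not
injective on $\overline Q$. For every $t<T$,
\begin{multline}\label{eq:energy}
E(\eta(t))+\frac12\int_\Omega\rho_{\eta(t)}|u(t)|^2\,dy
+\int_0^t2R(\eta,\partial_t\eta)+\nu\|\eps u\|_{\Omega(s)}^2\,ds\\
\le E(\eta_0)+\frac12\int_\Omega\rho_{\eta_0}|u_0|^2\,dy
+\int_0^t\ip{\rho_\eta f}u_\Omega\,ds.
\end{multline}
For every finite $T'\le T$,
\begin{gather}
\sup_{t<T'}\big(E(\eta)+\|\eta\|_X+\|u\|_\Omega\big)
+\int_0^{T'}\|\partial_t\eta\|_{H^1(Q)}^2+\|u\|_{H^1(\Omega)}^2\,dt\le C,
\label{eq:apriori}\\
p\in L^\infty(0,T';W^{-1,q'}(\Omega))+L^2((0,T')\times\Omega)
+W^{-1,\infty}(0,T';L^2(\Omega)),\label{eq:press}
\end{gather}
where $C$ depends only on the data and an upper bound for $T'$.
\end{theorem}

\begin{remark}[Relation to the original statement]
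With $v:=u|_{\Omega(t)}$ and $\phi:=\xi\circ\eta$, the solid part of the
inertial term in \eqref{eq:L} is $\rho_s\ip{\partial_t\eta}{\partial_t\phi}_Q$.
The no-slip conditions follow from $u\in H^1_0(\Omega)$. So
Definition~\ref{def:weak} gives \cite[Definition 1.1]{BKS}, once the misprints
in the signs and the density of its inertial terms are corrected.

In \cite{BKS} the condition $\eta\notin\partial\cE$ includes injectivity on
$\overline Q$, and loss of injectivity is a collision. Hence
Theorem~\ref{thm:main} contains \cite[Theorem 1.2]{BKS}. Our solution is not
stopped by contact with the wall, and we need no smoothness of $M$.

We have made three conventions explicit. The force is bounded, as in the
estimates of \cite{BKS}. The part $P$, defined there as the part not facing
the fluid, lies on the wall, as is also stated in \cite[Section 2.1]{BrKS};
see Remark~\ref{rem:clamp} for interior clamps. Finally, we read the pressure
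class of \cite[Section 4.2]{BKS} as the sum of the spaces listed there, which
is what the preceding estimates give. It then contains \eqref{eq:press}.
\end{remark}

\subsection{Assumptions on the energy and the dissipation}

\begin{assumption}[Elastic energy]\label{ass:E}
The functional $E:\cE\to(-\infty,\infty]$ has the following properties.
\begin{enumerate}
\item[E1] It is bounded below and weakly sequentially lower semicontinuous.
On each sublevel set, $\|\eta\|_X$ is bounded and $\det\nabla\eta$ has a
positive lower bound.
\item[E2] At each point of finite energy it has a Fr\'echet derivative
$DE(\eta)\in X'$, relative to $\cE$. On sublevel sets $DE$ is bounded, and
continuous for the norm of $X$.
\item[E3] Let $\eta_l\wto\eta$ in $X$ with bounded energy, and put
\[d_l(\psi):=\ip{DE(\eta_l)-DE(\eta)}{\psi(\eta_l-\eta)}.\]
Then $\liminf_ld_l(\psi)\ge0$ for all $\psi\in C_c^\infty(Q;[0,1])$. If
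$d_l(\psi)\to0$ for all these $\psi$, then $DE(\eta_l)\wto DE(\eta)$ in $X'$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Dissipation]\label{ass:R}
For $\eta$ of finite energy and $b\in H^1(Q;\R^n)$, the number
$R(\eta,b)\ge0$ has the following properties.
\begin{enumerate}
\item[D1] $R(\eta,sb)=s^2R(\eta,b)$ for $s\in\R$. On each sublevel set of $E$
there is $c>0$ with $R(\eta,b)\ge c\|b\|_{H^1}^2$ whenever $b|_P=0$.
\item[D2] The derivative $D_2R(\eta,b)\in H^1(Q;\R^n)'$ in $b$ exists. If
$\eta_l\wto\eta$ in $X$ with bounded energy and $b_l\wto b$ in $H^1$, then
$D_2R(\eta_l,b_l)\wto D_2R(\eta,b)$.
\end{enumerate}
\end{assumption}

E1, E2, D1 and D2 are the conditions S1--S5 and R2--R4 of \cite{BKS}; we do
not need R1. Condition S6 there is E3 with the stronger conclusion
$\eta_l\to\eta$ in $X$, which implies ours by E2. The weakening matters for
the model energy, see Remark~\ref{rem:example}.

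\subsection{Notation}

We write $\ip\cdot\cdot_A$ and $\|\cdot\|_A$ for the inner product and norm of
$L^2(A)$, and $H^1=W^{1,2}$. The space of solenoidal fields in
$C_c^\infty(\Omega;\R^n)$ is $\cV$. For a function $g(x,y)$, possibly depending
on time, $g(\cdot,\eta)$ is the map $x\mapsto g(x,\eta(x))$. Constants may
depend on an upper bound for the energy. Subsequences are not relabeled.

\section{Admissible velocities}\label{sec:vel}

\subsection{Preliminary analysis}

We use two classical operators. Stein's extension $\phi\mapsto\tilde\phi$ is
one linear map that is bounded from $W^{k,s}(Q)$ to $W^{k,s}(\R^n)$ for all
$k\ge0$ and $1\le s\le\infty$ \cite[Chapter VI, Theorem 5]{Ste}. On a bounded
Lipschitz domain $D$, Bogovski\u{\i}'s operator $\cB_D$ is one linear map on
functions of mean zero with $\diver\cB_Dg=g$. It is bounded from
$W_0^{k,s}(D)$ to $W_0^{k+1,s}(D)$ for all $k\ge0$ and $1<s<\infty$. It sends
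smooth functions supported in a fixed compact subset of $D$ to smooth fields
supported in another fixed compact subset \cite[Theorem 2.4]{BS},
\cite[Section III.3]{Gal}.

A $C^1$ map with positive Jacobian is open. By the area formula, the volume
condition in $\cE$ is then equivalent to injectivity in $Q$. So every
$\eta\in\cE$ of finite energy is a diffeomorphism onto $\eta(Q)$, and
$\nabla\eta$, $(\nabla\eta)^{-1}$, $\rho_\eta$ and $1/\rho_\eta$ are bounded in
terms of the energy. Composition with $\eta$ or $\eta^{-1}$ is bounded in
$L^s$ and $W^{1,s}$, and $\|\xi\circ\eta\|_X\le C\|\xi\|_{W^{2,q}}$ for
$\xi\in W_0^{2,q}(\Omega)$.

\begin{lemma}[Stability of the geometry]\label{lem:geo}\leavevmode
\begin{enumerate}
\item[(a)] Let $\eta_l\in\cE$ have bounded energy and $\eta_l\wto\eta$ in $X$.
Then $\eta\in\cE$. Moreover $\rho_{\eta_l}\to\rho_\eta$ and
$1_{\Omega_{\eta_l}}\to1_{\Omega_\eta}$ almost everywhere, and $w_l\wto w$ in
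$L^2(\Omega)$ implies $w_l\circ\eta_l\wto w\circ\eta$ in $L^2(Q)$.
\item[(b)] For $\bar\eta\in\cO$ there are $r>0$ and an open set
$Q'\supset\overline Q$ such that, for all $\eta\in X$ with
$\|\eta-\bar\eta\|_{C^1}<3r$, the extension $\tilde\eta$ is injective on $Q'$
and $\det\nabla\tilde\eta\ge r$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The convergence holds in $C^1(\overline Q)$, so $\det\nabla\eta>0$. For
$x\in Q$ the inverse function theorem gives $x_l\to x$ with
$\eta_l(x_l)=\eta(x)$ for large $l$. Hence $\eta(Q)\subset\Omega$, the map
$\eta$ is injective in $Q$, and $\eta_l^{-1}\to\eta^{-1}$ pointwise in
$\eta(Q)$. A point outside $\eta(\overline Q)$ is eventually outside
$\eta_l(Q)$, and $\eta(\partial Q)$ is a null set. So for
$\phi\in C(\overline Q)$ the functions
$(\phi/\det\nabla\eta_l)\circ\eta_l^{-1}$, extended by zero, converge
boundedly almost everywhere to the corresponding function for $\eta$. The
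remaining claims follow, the last by a change of variables.

(b) The bound on the determinant holds by continuity. If injectivity failed,
there would be $\eta_l\to\bar\eta$ in $C^1$ and points $x_l\ne x_l'$
approaching $\overline Q$ with $\tilde\eta_l(x_l)=\tilde\eta_l(x_l')$. Along a
subsequence both tend to the same $x\in\overline Q$, since $\bar\eta$ is
injective. Dividing by $|x_l-x_l'|$ produces a unit vector in the kernel of
$\nabla\bar\eta(x)$, which is impossible.
\end{proof}

\begin{lemma}[Properties of the dissipation]\label{lem:R}
On a sublevel set of $E$ the following holds.
\begin{enumerate}
\item[(a)] $\ip{D_2R(\eta,b)}b=2R(\eta,b)$ and
$\|D_2R(\eta,b)\|\le C\|b\|_{H^1}$.
\item[(b)] If $\eta_l\wto\eta$ and $b_l\wto b$, then
$R(\eta,b)\le\liminf_lR(\eta_l,b_l)$.
\item[(c)] If $u\in H_0^1(\Omega)$ and $b=u\circ\eta$ vanishes on $P$, then
\[\|b\|_{H^1}^2+\|u\|_{H^1}^2\le
C\big(R(\eta,b)+\|\eps u\|_{\Omega_\eta}^2\big).\]
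\end{enumerate}
\end{lemma}

\begin{proof}
(a) By D2 and weak compactness, $D_2R$ is bounded for $\|b\|_{H^1}\le1$. Both
claims now follow from homogeneity.

(b) Since $R(\eta_l,b_l-b)\ge0$, dominated convergence gives
\[
R(\eta_l,b_l)\ge\int_0^1\ip{D_2R(\eta_l,b_l-b+sb)}b\,ds
\to\int_0^1\ip{D_2R(\eta,sb)}b\,ds=R(\eta,b).
\]

(c) Integration by parts shows $\|\nabla u\|_\Omega\le\|\eps u\|_\Omega$. Also
$\|\eps u\|_{\eta(Q)}^2\le C\|b\|_{H^1}^2\le CR(\eta,b)$ by D1.
\end{proof}

\begin{lemma}[Transport of mass]\label{lem:transport}
Let $I$ be a compact interval, let $\eta\in C^1(I;X)$ take values in $\cO$,
and let $u\in L^\infty(I;W_0^{1,q}(\Omega))$ satisfy
$u\circ\eta=\partial_t\eta$ and $\diver u=0$ in $\Omega_\eta$. If
$G\in W^{1,1}(I\times\Omega)$ has compact support in space, then
\[
\frac d{dt}\int_\Omega\rho_\eta G\,dy
=\int_\Omega\rho_\eta(\partial_tG+u\cdot\nabla G)\,dy.
\]
\end{lemma}

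\begin{proof}
As $\rho_\eta$ and $u$ are bounded, we may take $G$ smooth. The solid
contributes $\rho_s\int_QG\circ\eta\,dx$, for which the formula is the chain
rule. From $\partial_t\det\nabla\eta=((\diver u)\circ\eta)\det\nabla\eta$ we get
\[
\frac d{dt}\int_{\eta(Q)}G\,dy=\int_{\eta(Q)}\partial_tG+\diver(Gu)\,dy.
\]
The same identity holds with $\Omega$ in place of $\eta(Q)$. Subtracting gives
the formula for the fluid.
\end{proof}

\subsection{Local lifts}

A \emph{lift} $\cW[\eta]$ turns a Lagrangian field $\phi\in X$, cut off by a
function $\chi$, into an admissible Eulerian velocity. It comes with a
correction $\lambda\phi_*$ and a weight $\kappa(\eta)$. There are two kinds.

\emph{Interior lifts.} For $\chi\in C_c^\infty(Q)$ let
$\cW[\eta]\phi:=(\chi\phi)\circ\eta^{-1}$, extended by zero. Here $\lambda:=0$,
$\phi_*:=0$ and $\kappa:=1$.

\emph{Boundary lifts.} Fix $\bar\eta\in\cO$ and $x_0\in\partial Q$ with
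$\bar\eta(x_0)\in\Omega$, and take $r,Q'$ from Lemma~\ref{lem:geo}(b). Choose a
small cylinder $B\Subset Q'$ around $x_0$ in which $\partial Q$ is a Lipschitz
graph, such that $U:=B\setminus\overline Q$ is a Lipschitz domain and the
extension of $\bar\eta$ maps $\overline B$ into $\Omega$. Put
\[
c_\eta(\zeta):=\int_U\cof\nabla\tilde\eta:\nabla\zeta\,dx
=\int_{\partial U}\zeta\cdot(\cof\nabla\tilde\eta)\mathbf n\,dS,
\]
where we used the Piola identity $\diver\cof\nabla\tilde\eta=0$. The cofactor
matrix is invertible, so there is $\phi_*\in C_c^\infty(B;\R^n)$ with
$c_{\bar\eta}(\phi_*)=1$. Decrease $r$ so that, whenever
$\|\eta-\bar\eta\|_{C^1}<3r$, we have $c_\eta(\phi_*)\ge\frac12$ and
$\tilde\eta(\overline B)$ lies in a fixed compact subset of $\Omega$. Fix
$\chi\in C_c^\infty(B)$ equal to $1$ near $x_0$. For such $\eta$ define
\begin{equation}\label{eq:lift}
\begin{gathered}
\lambda:=\frac{c_\eta(\chi\tilde\phi)}{c_\eta(\phi_*)},\qquad
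\zeta:=\chi\tilde\phi-\lambda\phi_*,\\
\Phi:=\zeta-\frac{\nabla\tilde\eta}{\det\nabla\tilde\eta}\,
\cB_U(\cof\nabla\tilde\eta:\nabla\zeta),\qquad
\cW[\eta]\phi:=\Phi\circ\tilde\eta^{-1}.
\end{gathered}
\end{equation}
The argument of $\cB_U$ has mean zero by the choice of $\lambda$. Its value is
extended by zero outside $U$, and $\cW[\eta]\phi$ by zero outside
$\tilde\eta(B)$. The weight
\[
\kappa(\eta):=\min\big\{1,\ (2-\|\eta-\bar\eta\|_{C^1}/r)_+\big\}
\]
vanishes near all $\eta$ for which the lift is not defined.

\begin{proposition}[Properties of lifts]\label{prop:lift}
Consider a lift of either kind and $\eta\in\cO$ for which it is defined. The
field $W=\cW[\eta]\phi\in W^{1,q}(\Omega;\R^n)$ has compact support. It is
linear in $\phi$, depends continuously on $(\eta,\phi)\in X\times X$, and
\begin{equation}\label{eq:lift1}
\diver W=0\ \text{in }\Omega_\eta,\qquad W\circ\eta=\chi\phi-\lambda\phi_*,
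\qquad|\lambda|+\|W\|_{W^{1,q}}\le C\|\phi\|_{C^1}.
\end{equation}
If $\eta\in C^1(I;X)$ and $\phi\in L^\infty(I;X)\cap H^1(I;H^1(Q))$, then for
almost every $t\in I$
\begin{equation}\label{eq:lift2}
\|\partial_tW\|_\Omega\le
C\big(\|\partial_t\phi\|_{H^1}+\|\partial_t\eta\|_{H^1}\|\phi\|_{C^1}\big).
\end{equation}
The constants depend only on the lift and on a bound for $E(\eta)$.
\end{proposition}

\begin{proof}
We treat a boundary lift. For an interior lift the same argument applies with
$\Phi=\chi\phi$.

Since $\tilde\eta$ is injective on $Q'$, we have $W\circ\eta=\Phi=\zeta$ in
$Q$. Up to a null set, the fluid meets $\tilde\eta(B)$ in $\tilde\eta(U)$. In
$U$, the Piola identity and $(\cof F)^TF=(\det F)\,\mathrm{Id}$ give
\[
(\det\nabla\tilde\eta)\,(\diver W)\circ\tilde\eta
=\diver\big((\cof\nabla\tilde\eta)^T\Phi\big)
=\cof\nabla\tilde\eta:\nabla\zeta
-\diver\cB_U(\cof\nabla\tilde\eta:\nabla\zeta)=0.
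\]
As $W^{1,q}$ is an algebra, \eqref{eq:lift} shows
$|\lambda|+\|\Phi\|_{W^{1,q}}\le C\|\phi\|_{C^1}$, and that
$\Phi\in W_0^{1,q}(B)$ depends continuously on $(\eta,\phi)$. Both properties
pass to $W$. For continuity this follows by approximating $\Phi$ by smooth
compactly supported fields.

Let $\Lambda$ be the bracket in \eqref{eq:lift2}. The operator $\cB_U$ does not
depend on time, and $\nabla\tilde\eta$ is bounded. Differentiating
\eqref{eq:lift}, we bound in turn
\[
|\partial_t\lambda|,\qquad\|\partial_t\zeta\|_{H^1},\qquad
\|\partial_t(\cof\nabla\tilde\eta:\nabla\zeta)\|_U,\qquad\|\partial_t\Phi\|_B
\]
by $C\Lambda$. The last bound uses
$\|\cB_U(\cof\nabla\tilde\eta:\nabla\zeta)\|_{L^\infty}\le C\|\phi\|_{C^1}$.
Finally,
\[
(\partial_tW)\circ\tilde\eta
=\partial_t\Phi-\nabla\Phi\,(\nabla\tilde\eta)^{-1}\partial_t\tilde\eta.
\]
The last term is at most $C\Lambda$ in $L^2(B)$, because $\nabla\Phi\in L^q$
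and $H^1\subset L^{2q/(q-2)}$ for $q>n$.
\end{proof}

\section{A Galerkin method with moving modes}\label{sec:gal}

\subsection{The modes}

We first select countably many lifts. We take the interior lifts of a sequence
$\chi_j$ such that each compact subset of $Q$ lies in some $\{\chi_j=1\}$. We
take boundary lifts for which the open sets
\[
\{\eta:\|\eta-\bar\eta\|_{C^1}<r\}\times\operatorname{int}\{\chi=1\}
\quad\text{cover}\quad
\{(\eta,x)\in\cO\times\partial Q:\ \eta(x)\in\Omega\}.
\]
Countably many suffice, since $C^1(\overline Q)\times\R^n$ is a separable
metric space.

The \emph{modes} $W_1[\eta],W_2[\eta],\dots$ are an enumeration of the
following fields:
\begin{enumerate}
\item[M1] $\xi$, where $\xi$ runs through a countable $C^2$-dense subset of
$\cV$;
\item[M2] $\kappa(\eta)\,\cW[\eta]g(\cdot,\eta)$, where $\cW$ is a selected lift
and $g(x,y)=x^\alpha y^\beta e_k$ is a monomial.
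\end{enumerate}
The Lagrangian form $\phi_i[\eta]:=W_i[\eta]\circ\eta$ of a mode is
\[
\xi\circ\eta\qquad\text{or}\qquad
\kappa(\eta)\big(\chi\,g(\cdot,\eta)-\lambda\phi_*\big).
\]
These expressions make sense for all $\eta\in X$. They define maps $X\to X$
that are Lipschitz on bounded sets. By construction there are compact sets
$K_i\subset\Omega$ such that
\begin{equation}\label{eq:wall}
\phi_i[\eta](x)=0\qquad\text{if }x\in\partial Q\text{ and }\eta(x)\notin K_i.
\end{equation}

\subsection{The approximate problem}

Fix $N$. We look for $a(t)\in\R^N$ and $\eta(t)\in\cO$ with $\eta(0)=\eta_0$
such that, with $W_i=W_i[\eta(t)]$ and $i=1,\dots,N$,
\begin{gather}
\partial_t\eta=\sum_{j\le N}a_j\phi_j[\eta],\qquad
u:=\sum_{j\le N}a_jW_j,\qquad
m_i:=\ip{\rho_\eta u}{W_i}_\Omega+\frac{a_i}N,\label{eq:kin}\\
\dot m_i=G_i:=\ip{\rho_\eta u}{\partial_tW_i+u\cdot\nabla W_i}_\Omega
-\cA(\eta,u;W_i),\qquad
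m_i(0)=\ip{\rho_{\eta_0}u_0}{W_i[\eta_0]}_\Omega.\label{eq:mom}
\end{gather}
Then $u\circ\eta=\partial_t\eta$, and $\diver u=0$ in the fluid. We have
$m=\sM a$ with $\sM_{ij}:=\ip{\rho_\eta W_i}{W_j}_\Omega+\delta_{ij}/N$. The
term $a_i/N$ ensures $|\sM^{-1}|\le N$, even if the modes are linearly
dependent.

\begin{proposition}[Existence of approximate solutions]\label{prop:gal}
Problem \eqref{eq:kin}--\eqref{eq:mom} has a solution on an interval
$[0,T_N)$, with $a$ locally Lipschitz and $\eta$ of class $C^1$ into $X$. It
satisfies \eqref{eq:energy} with $|a(t)|^2/(2N)$ added on the left. It
satisfies \eqref{eq:apriori} and $|a|^2\le CN$ on bounded time intervals, with
$C$ independent of $N$. If $T_N<\infty$, then $\eta(T_N)\in\cE$ exists and is
not injective on $\overline Q$.
\end{proposition}

\begin{proof}
\emph{Local existence.} Prescribe $\eta^0\in\cO$ and $m^0\in\R^N$ at a time
$t_0$. By Lemma~\ref{lem:geo}(b) and E2 there is a ball around $\eta^0$ in $X$
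whose elements are injective on $\overline Q$ with positive Jacobian, and have
energy at most $E(\eta^0)+1$ if they belong to $\cE$. Let $I=[t_0,t_0+\delta]$
and
\[
Z:=\{a\in C(I;\R^N):\ |a|\le N|m^0|+1\}.
\]
For small $\delta$, the Picard--Lindel\"of theorem solves the first equation of
\eqref{eq:kin} inside that ball, for every $a\in Z$. The solution
$\eta\in C^1(I;X)$ depends continuously on $a$.

We check that $\eta(t)\in\cO$. By \eqref{eq:wall}, if the trajectory of a point
of $\partial Q$ is ever outside $\Omega$, then it is constant. In particular
$\eta(t)=\gamma$ on $P$. Let $y\notin\Omega$. If $y\in\eta(t,\partial Q)$ for
one $t$, then this holds for all $t$, and injectivity gives
$y\notin\eta(t,Q)$. Otherwise the set of times with $y\in\eta(t,Q)$ is closed.
It is also open, by the inverse function theorem, and it does not contain
$t_0$. So it is empty. Thus $\eta(t,Q)\subset\Omega$ and $\eta(t)\in\cO$.

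Define $u$, $\sM$ and $G$ from $a$ and $\eta$, and put
\[
(\mathcal Ta)(t):=\sM(t)^{-1}\Big(m^0+\int_{t_0}^tG\,ds\Big).
\]
By Proposition~\ref{prop:lift}, the $W_i$ are bounded in
$C(I;W^{1,q})\cap W^{1,\infty}(I;L^2)$, uniformly in $a$ and $\delta$. So $G$ is
bounded. So is $\dot\sM$, since Lemma~\ref{lem:transport} gives
\begin{equation}\label{eq:Mdot}
\dot\sM_{ij}=\ip{\rho_\eta W_j}{\partial_tW_i+u\cdot\nabla W_i}_\Omega
+\ip{\rho_\eta W_i}{\partial_tW_j+u\cdot\nabla W_j}_\Omega.
\end{equation}
For small $\delta$, therefore, $\mathcal T$ maps $Z$ to an equi-Lipschitz
subset of $Z$.

If a sequence converges in $Z$, the corresponding $W_i$ converge in
$C(I;W^{1,q})$, and so their time derivatives converge weakly in
$L^2(I\times\Omega)$. By E2, D2 and Lemma~\ref{lem:geo}(a), the images under
$\mathcal T$ converge pointwise, hence uniformly. Schauder's theorem now gives
a fixed point, which is a solution on $I$.

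\emph{Energy balance.} Take a solution of \eqref{eq:kin}--\eqref{eq:mom} that
cannot be extended, defined on $[0,T_N)$. By \eqref{eq:mom} and
\eqref{eq:Mdot},
\[
\frac d{dt}\,\frac{a\cdot\sM a}2=a\cdot\dot m-\frac{a\cdot\dot\sM a}2
=-\cA(\eta,u;u).
\]
Since $\eta$ is $C^1$ into $X$, the chain rule applies to $E(\eta)$, and
\begin{equation}\label{eq:balance}
\frac d{dt}\Big(E(\eta)+\frac12\int_\Omega\rho_\eta|u|^2\,dy
+\frac{|a|^2}{2N}\Big)
+2R(\eta,\partial_t\eta)+\nu\|\eps u\|_{\Omega_\eta}^2
=\ip{\rho_\eta f}u_\Omega.
\end{equation}
At $t=0$ we have $a\cdot\sM a=\ip{\rho_{\eta_0}u_0}{u}_\Omega$, so
$a\cdot\sM a\le\int_\Omega\rho_{\eta_0}|u_0|^2$ by the Cauchy--Schwarz
inequality. This proves the energy inequality. The total mass is at most
$\rho_s|Q|+\rho_f|\Omega|$. Hence the right side of \eqref{eq:balance} is at
most $C\|f\|_{L^\infty}(\int_\Omega\rho_\eta|u|^2)^{1/2}$, with $C$ independent
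of the energy. Gronwall's lemma, E1 and Lemma~\ref{lem:R}(c) give the stated
bounds.

\emph{The end of the interval.} Let $T_N<\infty$. Then $a$ and $\|\eta\|_X$ are
bounded, so $\eta$ is Lipschitz into $X$. Its limit $\eta(T_N)$ lies in $\cE$
and has finite energy, by Lemma~\ref{lem:geo}(a) and E1. Also $G$ is bounded,
so $m(T_N)$ exists. If $\eta(T_N)$ were injective on $\overline Q$, local
existence would extend the solution.
\end{proof}

\section{The limit passage}\label{sec:lim}

\subsection{Proof of Theorem \ref{thm:main}}

Denote the approximate solutions by $\eta_N,u_N,a^N,m^N$, and write
$\rho_N:=\rho_{\eta_N}$. Let $L_N$ be the functional \eqref{eq:L} formed with
$\eta_N$ and $u_N$.

\subsubsection*{Step 1: Weak limits and the time of existence}

Extend $\eta_N$ as a constant beyond $T_N$. On bounded intervals the $\eta_N$
are uniformly Lipschitz into $L^2(Q)$, with values in a compact subset of
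$C^1(\overline Q)$. By the Arzel\`a--Ascoli theorem, along a subsequence,
\[
\eta_N\to\eta\ \text{ in }C_{\rm loc}([0,\infty);C^1(\overline Q)),\qquad
\eta_N(t)\wto\eta(t)\ \text{ in }X\text{ for every }t.
\]
By Lemma~\ref{lem:geo}(a) and E1, $\eta(t)\in\cE$ has locally bounded energy.
Put $\rho:=\rho_\eta$ and
\[
T:=\inf\{t\ge0:\ \eta(t)\notin\cO\}.
\]
Lemma~\ref{lem:geo}(b) shows that $T>0$, and that $\eta(T)\notin\cO$ if $T$ is
finite. It also shows $\liminf T_N\ge T$. Indeed, if $T_N\to t<T$ along a
subsequence, then $\eta_N(T_N)\to\eta(t)\in\cO$ in $C^1$, and $\eta_N(T_N)$
would be injective on $\overline Q$ for large $N$.

From now on we work on an arbitrary interval $[0,T']\subset[0,T)$, take $N$
large, and choose subsequences diagonally in $T'$. We may assume
\[
u_N\wto u\ \text{ in }L^2(0,T';H_0^1(\Omega)),\qquad
\partial_t\eta_N\wto\partial_t\eta\ \text{ in }L^2(0,T';H^1(Q)).
\]
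The bound \eqref{eq:apriori} passes to the limit. By Lemma~\ref{lem:geo}(a) we
have $u\circ\eta=\partial_t\eta$, and $\diver u=0$ in $\Omega(t)$.

We record one estimate. In the integrand of $L_N(W)$, the terms that contain
neither $DE$ nor $\partial_tW$ are bounded by
\begin{equation}\label{eq:lower}
C\big(1+\|u_N(t)\|_{H^1}\big)\|W(t)\|_{W^{1,q}}.
\end{equation}
For $D_2R$ this is Lemma~\ref{lem:R}(a). The convective term is at most
$C\|u_N\|_{L^2}\|u_N\|_{L^{2q/(q-2)}}\|\nabla W\|_{L^q}$.

\subsubsection*{Step 2: Compactness of the velocity}

Consider a mode of type M1, or one of the interior modes with
$\phi_i=\chi_jx^\alpha e_k$. By \eqref{eq:mom}, \eqref{eq:lift2} and
\eqref{eq:lower}, the momentum $m_i^N$ is bounded in $H^1(0,T')$. Along a
subsequence all these momenta converge uniformly. Since $a_i^N/N\to0$
uniformly, Step 1 identifies their limits almost everywhere. The fields
$\chi_jx^\alpha e_k$ span a dense subspace of $L^2(Q;\R^n)$. Thus
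$\partial_t\eta$ has a weakly continuous representative with
$\partial_t\eta(0)=\eta_*$, and
\begin{align}
\partial_t\eta_N(t)&\wto\partial_t\eta(t)\ \text{ in }L^2(Q)
&&\text{for every }t,\label{eq:solidmom}\\
\ip{\rho_Nu_N(t)}\xi_\Omega&\to\ip{\rho u(t)}\xi_\Omega\ \text{ for all }\xi\in\cV
&&\text{for almost every }t.\label{eq:fluidmom}
\end{align}

\begin{lemma}[Strong convergence]\label{lem:compact}
For every $\xi\in C_c^\infty([0,T)\times\Omega;\R^n)$ the functions
\[
h_N:=\|u_N-u\|_\Omega^2
+\big|\ip{D_2R(\eta_N,\partial_t\eta_N)}{\xi\circ\eta_N}
-\ip{D_2R(\eta,\partial_t\eta)}{\xi\circ\eta}\big|
\]
tend to zero in $L^1(0,T')$.
\end{lemma}

\begin{proof}
Fix a time $t$ at which \eqref{eq:fluidmom} holds and $u(t)\in H_0^1(\Omega)$
satisfies the two constraints of Step 1. Suppose that $u_N(t)\wto u(t)+w$ in
$H_0^1(\Omega)$ along a subsequence. We claim that $w=0$.

By \eqref{eq:solidmom} and Lemma~\ref{lem:geo}(a), $w=0$ in the solid and
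$\diver w=0$ in the fluid. So $\diver w=0$ in all of $\Omega$, and
$\rho w=\rho_fw$. By \eqref{eq:fluidmom}, $w$ is orthogonal to $\cV$. Hence
$w=\nabla\pi$ for some $\pi\in H^1_{\rm loc}(\Omega)$, by de Rham's lemma
\cite[Lemma III.1.1]{Gal}. The truncations $\pi_k$ of $\pi$ at height $k$ belong
to $H^1(\Omega)$, and so
\[
\|w\|_\Omega^2=\lim_k\ip w{\nabla\pi_k}_\Omega
=-\lim_k\ip{\diver w}{\pi_k}_\Omega=0.
\]

By Rellich's theorem and D2 it follows that $h_N(t)\to0$ along every
subsequence on which $\|u_N(t)\|_{H^1}$ is bounded. For fixed $k$ let
$A_N:=\{t:\|u_N(t)\|_{H^1}\le k\}$. Then $1_{A_N}h_N\to0$ almost everywhere. As
$h_N$ is bounded in $L^2(0,T')$, this convergence holds in $L^1$. The
complement of $A_N$ has measure at most $C/k^2$, so it contributes at most
$C/k$ to $\int h_N\,dt$. Let $k\to\infty$.
\end{proof}

In particular $u_N\to u$ and $\rho_Nu_N\to\rho u$ strongly in
$L^2((0,T')\times\Omega)$.

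\subsubsection*{Step 3: Consistency of the scheme}

\begin{lemma}[Consistency]\label{lem:cons}\leavevmode
\begin{enumerate}
\item[(a)] $L_N(\xi)\to0$ for every solenoidal
$\xi\in C_c^\infty([0,T)\times\Omega;\R^n)$.
\item[(b)] Let $\cW$ be a selected lift. Let $J\subset[0,T']$ be an interval,
open in $[0,T)$, on which $\kappa(\eta_N)=1$ for large $N$. Let $g(t,x,y)$ be
smooth, with support in time compact in $J$. Then
\[
L_N\big(\cW[\eta_N]g(\cdot,\eta_N)\big)\to0
\qquad\text{and}\qquad
L_N\big(\cW[\eta_N]g(\cdot,\eta)\big)\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:mom} by $\sigma\in C_c^\infty([0,T))$ and integrate by
parts. For fixed $i$ this gives
\begin{equation}\label{eq:res}
L_N\big(\sigma W_i[\eta_N]\big)=\frac1N\int_0^T\dot\sigma\,a_i^N\,dt
=O(N^{-1/2}).
\end{equation}
The rest is density.

(a) We have $|L_N(\xi)|\le C\|\xi\|_{C^1([0,T'];C^2)}$ for fields supported in
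$[0,T')$. In this norm $\xi$ is a limit of finite sums of products $\sigma W_i$
with modes of type M1.

(b) For $\phi$ with support in time compact in $J$,
Proposition~\ref{prop:lift} and \eqref{eq:lower} give
$|L_N(\cW[\eta_N]\phi)|\le C\|\phi\|_*$ uniformly in $N$, where
\[
\|\phi\|_*:=\|\phi\|_{L^\infty(J;C^1)}+\|\partial_t\phi\|_{L^2(J;H^1)}
+\|\phi\|_{L^1(J;X)}.
\]
By the chain rule, $\|g(\cdot,\eta_N)\|_*\le
C\|g\|_{C^2(\overline J\times\overline Q\times\overline\Omega)}$. In this $C^2$
norm, $g$ is a limit of finite sums of terms $\sigma(t)x^\alpha y^\beta e_k$
with $\sigma\in C_c^\infty(J)$. So \eqref{eq:res} proves the first claim.

The function $g(\cdot,\eta)$ lies in
$C(J;C^1)\cap H^1(J;H^1)\cap L^\infty(J;X)$. Mollifying in time (after
reflection at $t=0$) and then approximating in $X$, we see that it is a limit
in $\|\cdot\|_*$ of smooth functions of $(t,x)$ with compact support in time.
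The first claim applies to these, and the second follows.
\end{proof}

\subsubsection*{Step 4: Convergence of the elastic term}

Both factors in $\ip{DE(\eta_N)}{\xi\circ\eta_N}$ are only known to be bounded.
The next statement deals with both.

\begin{proposition}[Absence of a defect]\label{prop:defect}
Let $g(t,x,y)$ be smooth, with support in time compact in $[0,T)$, and let it
vanish near $[0,T)\times\partial Q\times\partial\Omega$. Then
\[
\int_0^T\ip{DE(\eta_N)}{\delta_N}\,dt\to0,\qquad
\text{where }\delta_N:=g(\cdot,\eta_N)-g(\cdot,\eta).
\]
\end{proposition}

\begin{proof}
By a partition of unity we may assume that $g$ is supported, in the variables
$(t,x)$, in a small neighborhood of a point
$(t_0,x_0)\in[0,T)\times\overline Q$. If $\eta(t_0,x_0)\in\partial\Omega$, then
$x_0\in\partial Q$, and $\delta_N=0$ near $(t_0,x_0)$ for large $N$. Otherwise
some selected lift has $\chi=1$ near $x_0$ and $\kappa(\eta_N(t))=1$ for $t$
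near $t_0$ and large $N$. Put $Y_N:=\cW[\eta_N]\delta_N$. By
Lemma~\ref{lem:cons}(b), $L_N(Y_N)\to0$.

Now $\delta_N\to0$ in $L^\infty(C^1)$, while $\partial_t\delta_N$ is bounded in
$L^2(H^1)$. By Proposition~\ref{prop:lift}, $Y_N\to0$ in $L^\infty(W^{1,q})$,
and $\partial_tY_N$ is bounded in $L^2((0,T')\times\Omega)$. Hence
$\partial_tY_N\wto0$ there. As $\rho_Nu_N$ converges strongly, the term of
$L_N(Y_N)$ with $\partial_tY_N$ tends to zero. So do the terms covered by
\eqref{eq:lower}, and $Y_N(0)=0$. What remains is
\[
\int_0^T\ip{DE(\eta_N)}{\delta_N-\lambda_N\phi_*}\,dt\to0,
\]
and $\lambda_N\to0$ uniformly by \eqref{eq:lift1}.
\end{proof}

First take $g=\sigma(t)\psi(x)y$, with $0\le\sigma\in C_c^\infty([0,T))$ and
$\psi\in C_c^\infty(Q;[0,1])$. Since $\eta_N(t)\wto\eta(t)$, the bounded
functions
\[
d_N(t):=\ip{DE(\eta_N(t))-DE(\eta(t))}{\psi(\eta_N(t)-\eta(t))}
\]
satisfy $\int\sigma d_N\,dt\to0$. Their negative parts tend to zero pointwise,
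by E3. Hence $d_N\to0$ in $L^1(0,T')$. Along a subsequence, $d_N(t)\to0$ for
almost every $t$ and all $\psi$ in a countable $C^2$-dense family. As
$|d_N(t)|\le C\|\psi\|_{C^2}$ and $d_N$ is linear in $\psi$, this extends to all
$\psi$. So E3 gives
\[
DE(\eta_N(t))\wto DE(\eta(t))\quad\text{in }X'\text{ for almost every }t.
\]

Next take $g=\xi(t,y)$ with $\xi\in C_c^\infty([0,T)\times\Omega;\R^n)$. By
Proposition~\ref{prop:defect} and dominated convergence,
\[
\lim_N\int_0^T\ip{DE(\eta_N)}{\xi\circ\eta_N}\,dt
=\lim_N\int_0^T\ip{DE(\eta_N)}{\xi\circ\eta}\,dt
=\int_0^T\ip{DE(\eta)}{\xi\circ\eta}\,dt.
\]
The other terms of $L_N(\xi)$ converge by Step 1 and Lemmas \ref{lem:geo}(a)
and \ref{lem:compact}. Thus $L_N(\xi)\to L(\xi)$ for every such $\xi$.

Suppose that $\xi$ is supported in the relatively open set $\cS$. By
compactness and the inverse function theorem there is $j$ such that the support
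of $\xi(t)$ lies in $\eta_N(t,\{\chi_j=1\})$ for all $t$ and large $N$. Then
$\xi=\cW[\eta_N](\xi\circ\eta_N)$ for the interior lift of $\chi_j$. So the two
parts of Lemma~\ref{lem:cons} yield
\begin{equation}\label{eq:limit}
L(\xi)=0\qquad\text{if $\xi$ is solenoidal, or if $\xi$ is supported in }\cS.
\end{equation}

\subsubsection*{Step 5: Construction of the pressure}

By a partition of unity in time, choose a smooth function $\theta$ on
$[0,\infty)\times\Omega$ with $\int_\Omega\theta(t)\,dy=1$, whose support over
each compact time interval is a compact subset of $\cS$. For
$\varphi\in C_c^\infty([0,T)\times\Omega)$ define
\[
\varphi^\circ:=\varphi-\theta\int_\Omega\varphi\,dy,\qquad
\ip p\varphi:=L(\cB_\Omega\varphi^\circ).
\]
For any test field $\xi$, the field $\xi-\cB_\Omega\diver\xi$ is a solenoidal
test field. So \eqref{eq:limit} gives $L(\xi)=\ip p{\diver\xi}$.

Let $\varphi$ be supported in $\cS$. We show that $\ip p\varphi=0$. The solid is
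connected. After a partition of unity in time we may therefore assume that
there is one smooth domain $D$ which, for all $t$ in an interval containing the
time support of $\varphi$, is compactly contained in $\eta(t,Q)$ and contains
the supports of $\varphi(t)$ and $\theta(t)$. Then $\xi:=\cB_D\varphi^\circ$ is
supported in $\cS$, and by \eqref{eq:limit}
\[
\ip p\varphi=\ip p{\varphi^\circ}=\ip p{\diver\xi}=L(\xi)=0.
\]

Now let $T'\le T$ be finite. By \eqref{eq:apriori}, for test fields supported in
$[0,T')$,
\[
|L(\xi)|\le C\big(\|\xi\|_{L^1(W^{2,q})}+\|\xi\|_{L^2(H^1)}
+\|\partial_t\xi\|_{L^1(L^2)}\big).
\]
Here the first norm controls the elastic and the convective term, the third
controls the initial term and the term with $\partial_t\xi$, and the second
controls the rest. The bounds for $\cB_\Omega$ turn this into
\[
|\ip p\varphi|\le C\big(\|\varphi\|_{L^1(W^{1,q})}+\|\varphi\|_{L^2(L^2)}
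+\|\partial_t\varphi\|_{L^1(L^2)}\big).
\]
So $p$ is a distribution, and the Hahn--Banach theorem gives \eqref{eq:press}.
By a cutoff in time, these two estimates also extend the weak equation on
$[0,T']$ to smooth fields that merely satisfy $\xi(T')=0$, as in \cite{BKS}.

\subsubsection*{Step 6: The energy inequality}

Along a subsequence, $u_N(t)\to u(t)$ in $L^2(\Omega)$ for almost every $t$. At
the remaining times we define $u(t)$ as a weak accumulation point of $u_N(t)$.
By \eqref{eq:solidmom}, this is consistent with
$u(t)\circ\eta(t)=\partial_t\eta(t)$.

Fix $t<T$ and pass to the limit in the energy inequality of
Proposition~\ref{prop:gal}, along a subsequence with $u_N(t)\wto u(t)$. The work
of $f$ converges. The elastic energy is lower semicontinuous by E1. So are the
kinetic energy and the fluid dissipation, because
$\sqrt{\rho_N}\,u_N(t)\wto\sqrt\rho\,u(t)$ and
$1_{\Omega_{\eta_N}}\eps u_N\wto1_{\Omega_\eta}\eps u$. Finally, D1,
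\eqref{eq:solidmom} and Lemma~\ref{lem:R}(b) give
\[
R(\eta(s),\partial_t\eta(s))\le\liminf_NR(\eta_N(s),\partial_t\eta_N(s))
\]
for almost every $s$, and Fatou's lemma applies. This proves \eqref{eq:energy}
and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Remarks}

\begin{remark}[On the model energy]\label{rem:example}
The model in \cite{BKS} has the form
\[
E(\eta)=\int_Qe(\nabla\eta)+\frac1q|\nabla^2\eta|^q\,dx,
\]
with $e$ smooth on matrices of positive determinant. For E1, E2 and the
dissipation we refer to \cite[Section 2.3]{BKS}. Let us verify E3. The
first-order part of $DE(\eta_l)$ converges in norm, and $\eta_l\to\eta$ in
$C^1$. With $S(A):=|A|^{q-2}A$ we therefore have
\begin{align*}
d_l(\psi)&=\int_Q\psi\big(S(\nabla^2\eta_l)-S(\nabla^2\eta)\big)
\cdot\nabla^2(\eta_l-\eta)\,dx+o(1)\\
&\ge c\int_Q\psi\,|\nabla^2(\eta_l-\eta)|^q\,dx+o(1).
\end{align*}
If $d_l(\psi)\to0$ for all $\psi$, then $\nabla^2\eta_l\to\nabla^2\eta$ in
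$L^q_{\rm loc}(Q)$. The bounded sequence $S(\nabla^2\eta_l)$ then converges to
$S(\nabla^2\eta)$ weakly in $L^{q'}(Q)$, as required.

Strong convergence in $X$, as demanded by the literal wording of S6, cannot be
expected here. Let $\eta_l-\eta$ be bumps of fixed small norm in $X$ whose
supports shrink to a point of $\partial Q$. Then $d_l(\psi)=0$ for each $\psi$
and large $l$. This possible concentration at the boundary is our reason for
including the boundary lifts. With S6 in place of E3 they could be omitted,
since $\xi\circ\eta_N$ would converge strongly in $X$ for almost every time.
\end{remark}

\begin{remark}[On clamps inside the container]\label{rem:clamp}
If $\gamma$ takes values inside $\Omega$, the clamped set acts as an additional
wall, and the natural container is
$\Omega':=\Omega\setminus\overline{\gamma(P)}$. It contains $\eta_0(Q)$, because
$\eta_0$ is injective on $\overline Q$. The regularity and connectedness of
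$\Omega$ entered the proof only through $\cB_\Omega$ in Step 5. So everything
else holds for the bounded open set $\Omega'$, with test fields supported in
$\Omega'$. The pressure is defined as before on Lipschitz subdomains exhausting
each component of $\Omega'$, with a fixed bump in place of $\theta$ in the
components that contain no solid. These definitions agree by \eqref{eq:limit},
and \eqref{eq:press} holds locally in $\Omega'$.
\end{remark}

\begin{thebibliography}{CDEG05}

\bibitem[BKS24]{BKS}
B.~Bene\v{s}ov\'a, M.~Kampschulte and S.~Schwarzacher.
A variational approach to hyperbolic evolutions and fluid-structure
interactions. \emph{J. Eur. Math. Soc.} 26 (2024), 4615--4697.
Numbers and quotations of hypotheses refer to arXiv:2008.04796, version of
August 2020.

\bibitem[BS90]{BS}
W.~Borchers and H.~Sohr.
On the equations $\operatorname{rot}v=g$ and $\operatorname{div}u=f$ with zero
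boundary conditions. \emph{Hokkaido Math. J.} 19 (1990), 67--87.

\bibitem[BrKS21]{BrKS}
D.~Breit, M.~Kampschulte and S.~Schwarzacher.
Compressible fluids interacting with 3D visco-elastic bulk solids.
arXiv:2108.03042.

\bibitem[CDEG05]{CDEG}
A.~Chambolle, B.~Desjardins, M.~J.~Esteban and C.~Grandmont.
Existence of weak solutions for the unsteady interaction of a viscous fluid
with an elastic plate. \emph{J. Math. Fluid Mech.} 7 (2005), 368--404.

\bibitem[\v{C}KS26]{CKS}
A.~\v{C}e\v{s}\'{\i}k, M.~Kampschulte and S.~Schwarzacher.
Fluid-structure interactions with Navier- and full-slip boundary conditions.
arXiv:2603.12030.

\bibitem[\v{C}S23]{CS}
A.~\v{C}e\v{s}\'{\i}k and S.~Schwarzacher.
Stability and convergence of in time approximations of hyperbolic
elastodynamics via stepwise minimization. arXiv:2305.19880.

\bibitem[DE99]{DE}
B.~Desjardins and M.~J.~Esteban.
Existence of weak solutions for the motion of rigid bodies in a viscous fluid.
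\emph{Arch. Ration. Mech. Anal.} 146 (1999), 59--71.

\bibitem[Gal11]{Gal}
G.~P.~Galdi.
\emph{An Introduction to the Mathematical Theory of the Navier--Stokes
Equations. Steady-State Problems}. Second edition, Springer, 2011.

\bibitem[GH14]{GH}
D.~G\'erard-Varet and M.~Hillairet.
Existence of weak solutions up to collision for viscous fluid-solid systems
with slip. \emph{Comm. Pure Appl. Math.} 67 (2014); arXiv:1207.0469.

\bibitem[Hop51]{Hop}
E.~Hopf.
\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen.
\emph{Math. Nachr.} 4 (1951), 213--231.

\bibitem[KMT23]{KMT}
M.~Kampschulte, B.~Muha and S.~Trifunovi\'c.
Global weak solutions to a 3D/3D fluid-structure interaction problem including
possible contacts. arXiv:2304.11809.

\bibitem[KR19]{KR}
M.~Kru\v{z}\'{\i}k and T.~Roub\'{\i}\v{c}ek.
\emph{Mathematical Methods in Continuum Mechanics of Solids}. Springer, 2019.

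\bibitem[LM87]{LM}
R.~Landes and V.~Mustonen.
A strongly nonlinear parabolic initial boundary value problem.
\emph{Ark. Mat.} 25 (1987), 29--40.

\bibitem[LR14]{LR}
D.~Lengeler and M.~R\r{u}\v{z}i\v{c}ka.
Weak solutions for an incompressible Newtonian fluid interacting with a Koiter
type shell. \emph{Arch. Ration. Mech. Anal.} 211 (2014), 205--255.

\bibitem[Rou23]{Rou}
T.~Roub\'{\i}\v{c}ek.
Interaction of finitely-strained viscoelastic multipolar solids and fluids by
an Eulerian approach. \emph{J. Math. Fluid Mech.} 25 (2023).

\bibitem[Ste70]{Ste}
E.~M.~Stein.
\emph{Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

\end{thebibliography}
\end{document}
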